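\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\title[Iterated-sumset comparisons]{Iterated-sumset comparisons: The sharp cardinality and diameter laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B13; Secondary 11P70, 13D40, 20M13}
\keywords{iterated sumsets, sign patterns, sumset profiles, sets of lengths,
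Hilbert functions of monomial curves}

\begin{document}

\begin{abstract}
Let $hA$ denote the $h$-fold sumset of a finite set $A\subset\Z$.  The signs of
$|hA|-|hB|$ for $1\leq h\leq H$ can be prescribed arbitrarily.  Fox, Kravitz
and Zhang asked for the least cardinality $\kappa(H)$ and the least diameter
$\nu(H)$ that suffice for every sign pattern.  We determine both up to constant
factors:
\[
 \kappa(H)=\Theta\Bigl(\sqrt{H/\log H}\Bigr),
 \qquad
 \nu(H)=\Theta\bigl(H^2/\log H\bigr).
\]
Both upper bounds realize any prescribed differences in $\{-1,0,1\}$ exactly.

For the cardinality law, the pattern is stored in the additive relations of the
sets, and a decomposition into layers cancels every other contribution to the
difference.  For the diameter law, we show that subsets of $[0,N]$ have only
$\exp(O((N/H)\log H))$ distinct sumset profiles on $H/2\leq h\leq H$ when
$H\leq N\leq H^2$.  A construction from unions of intervals matches the
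resulting lower bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a finite subset of an abelian group.  For $h\geq1$ we write
\[
 hA=\{a_1+\cdots+a_h:a_1,\ldots,a_h\in A\},
\]
and we put $0A=\{0\}$.  The sequence $(|hA|)_h$ is the \emph{profile} of $A$.
Intervals are intervals of integers, $\N=\{0,1,2,\ldots\}$, and
$x^+=\max(x,0)$.  For a vector $y$ over $\N$, the sum of its coordinates is
$|y|$.  All implied constants are absolute.

Nathanson asked how the profiles of two sets of integers can compare
\cite{Nathanson}.  Kravitz showed that every finite sequence of comparisons
occurs \cite{Kravitz}.  Fox, Kravitz and Zhang showed that even the differences
$|hA|-|hB|$, for $1\leq h\leq H$, can be prescribed, and they asked how
economically a sequence of comparisons can be realized \cite{FKZ}.

Say that nonempty finite sets $A,B\subset\Z$ \emph{realize}
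$m\in\{-1,0,1\}^H$ if
\[
 \sgn\bigl(|hA|-|hB|\bigr)=m_h\qquad(1\leq h\leq H).
\]
Let $\kappa(H)$ be the least $k$ such that every $m$ is realized with
$|A|,|B|\leq k$.  Let $\nu(H)$ be the least $N$ such that every $m$ is realized
with $A,B\subseteq[0,N]$.

\begin{question}[Fox--Kravitz--Zhang]\label{q:fkz}
How fast do $\kappa(H)$ and $\nu(H)$ grow?
\end{question}

A count of profiles in \cite{FKZ} gives $\kappa(H)\gg\sqrt{H/\log H}$.  To our
knowledge, no sublinear upper bound for $\kappa(H)$ was known, and for $\nu(H)$
there was neither a superlinear lower bound nor a subquadratic upper bound.

\subsection*{The two laws}

We answer both parts of Question~\ref{q:fkz}.

\begin{theorem}[Cardinality law]\label{thm:cardinality}
For $H\geq2$,
\[
 \boxed{\ \kappa(H)=\Theta\Bigl(\sqrt{H/\log H}\Bigr).\ }
\]
Moreover, for every $m\in\{-1,0,1\}^H$ there are sets
\[
 A,B\subseteq\Bigl[0,\exp\bigl(O(\sqrt{H\log H})\bigr)\Bigr],
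 \qquad |A|,|B|\ll\sqrt{H/\log H},
\]
with $|hA|-|hB|=m_h$ for $1\leq h\leq H$.
\end{theorem}

\begin{theorem}[Diameter law]\label{thm:diameter}
For $H\geq2$,
\[
 \boxed{\ \nu(H)=\Theta\bigl(H^2/\log H\bigr).\ }
\]
Moreover, for every $m\in\{-1,0,1\}^H$ there are sets
$A,B\subseteq[0,O(H^2/\log H)]$ with $|hA|-|hB|=m_h$ for $1\leq h\leq H$ and
$|hA|=|hB|$ for $h>H$.
\end{theorem}

The lower bounds use only patterns in $\{-1,1\}^H$, so both laws also hold if
ties are excluded from the definitions.  The lower bound for $\nu(H)$ comes
from the following count.

\begin{theorem}[Late profiles]\label{thm:late}
For all sufficiently large $H$ and all $N$ with $H\leq N\leq H^2$, the number of
sequences
\[
 \bigl(|hA|\bigr)_{H/2\leq h\leq H},\qquad \varnothing\ne A\subseteq[0,N],
\]
is at most $\exp\bigl(O((N/H)\log H)\bigr)$.
\end{theorem}

\subsection*{Layers and small models}

A related method is that of Shin \cite{Shin}, who counted the values of
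$|hA|$ at a single order $h$ with $|A|$ fixed.  That method has two halves.
First, sets are built from prescribed relations, by adjoining points so that
each sumset splits into layers that can be counted exactly.  Second, a profile
through a given order depends only on the short relations, so the set can be
replaced by a small model.  Our layer decomposition resembles the first half, and
we use the second to pass to integer models (Lemma~\ref{lem:model}).

In Shin's cyclic suspension, the layers multiply the Hilbert series by a known
polynomial.  We arrange instead that all layers but one agree for $A$ and $B$.
The remaining layer detects whether a system of linear equations has a solution
$y$ over $\N$ with $|y|=h-1$.  A system with $n$ variables can store about
$n^2\log H$ bits in its coefficients, and this gives
Theorem~\ref{thm:cardinality}.

Shin's compression theorem bounds the diameter of a model in terms of its
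cardinality.  Theorem~\ref{thm:late} needs a bound in the other direction.  We
show that, for $H/2\leq h\leq H$, each half of $hA$ either has already
stabilized or is generated by $O(N/H)$ elements of $A$.

\subsection*{The column construction}

If $\{0,1\}\subseteq A$, a gap in $A$ shrinks by one at each step, and the order
at which it closes is visible in the profile.  Using separate gaps for each
entry of $m$ costs diameter of order $H^2$.  To save a logarithm, we use
$O(H/\log H)$ gaps, each of which recurs about $\log H$ times in the sumsets
of $A$.  One end of each gap determines a progression of orders.  The other end
runs through a binary word, one letter at each recurrence.

\subsection*{Relation to prior work}

The lower bound in Theorem~\ref{thm:cardinality} is due to Fox, Kravitz and
Zhang, and we reprove it only for completeness.  The use of shrinking gaps, and
the idea of forcing most sums to agree for the two sets, also go back to their
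constructions.  The compression problems of Shin \cite{Shin} and E.~Zhang
\cite{Zhang} are different: they fix the cardinality and ask for a short model.
The stabilization theorem of Granville and Walker \cite{GW} makes the profile
of a subset of $[0,N]$ linear beyond order $N$, which gives only $\nu(H)\gg H$.

Several tools are classical.  Storing a table in words of logarithmic length is
the method of Shannon and Lupanov in circuit synthesis \cite{Shannon,Lupanov}.
Geroldinger and Schmid realized arbitrary finite sets of integers greater than
one as sets of lengths in numerical monoids \cite{GS};
Proposition~\ref{prop:lengths} is a quantitative statement of the same kind.
The pigeonhole argument in Lemma~\ref{lem:heavy} is that of Gomory
\cite{Gomory} and of Eisenbrand and Shmonin \cite{ES}.  Lemma~\ref{lem:clock} is
an elementary case of the concentration of distances in random abelian Cayley
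graphs; see \cite{HOT}.

\subsection*{Organization}

Part~\ref{part:cardinality} proves Theorem~\ref{thm:cardinality}.
Part~\ref{part:diameter} proves Theorems~\ref{thm:late} and~\ref{thm:diameter},
and ends with consequences and questions.  The two proofs are independent.

\part{Layers and the cardinality law}\label{part:cardinality}

\section{Layer cancellation and finite observation}

The first lemma realizes a signed sum of sumset sizes as a single difference.

\begin{lemma}[Layer cancellation]\label{lem:layers}
Let $C\ne\varnothing$ and $P_1,\ldots,P_r$ be finite subsets of an abelian group
$\Lambda$, and let $\sigma_1,\ldots,\sigma_r\in\{-1,0,1\}$.  There are
$A^+,A^-\subset\Lambda\times\Z^3$ with
$|C|\leq|A^\pm|\leq|C|+5\sum_i|P_i|$ such that
\[
 |hA^+|-|hA^-|=\sum_{i=1}^r\sigma_i\,|P_i+(h-1)C|\qquad(h\geq1).
\]
\end{lemma}

\begin{proof}
In $\Lambda\times\Z$, put $\bar C=C\times\{0\}$,
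$P^\pm=\bigcup_{\sigma_i=\pm1}P_i\times\{i\}$ and $U=P^+\cup P^-$.  Define
\[
 A^\pm=\bigl(\bar C\times\{(0,0)\}\bigr)
 \cup\bigl(U\times\{1\}\times\{0,1,3,4\}\bigr)
 \cup\bigl(P^\pm\times\{(1,2)\}\bigr).
\]
Split $hA^\pm$ into layers according to the penultimate coordinate $j$.  Layer
$0$ does not depend on the sign.  For $j\geq2$, the $j$-fold sumset of
$\{0,1,3,4\}$ is all of $[0,4j]$.  Hence, for $2\leq j\leq h$, layer $j$ is
\[
 \bigl((h-j)\bar C+jU\bigr)\times\{j\}\times[0,4j]
\]
for both signs.  In layer $1$, only the points with last coordinate $2$ depend
on the sign.  Their number is
$|P^\pm+(h-1)\bar C|=\sum_{\sigma_i=\pm1}|P_i+(h-1)C|$.
\end{proof}

To return to the integers we use the following part of Shin's transfer theorem.

\begin{lemma}[Integer models {\cite[Corollary~7.8]{Shin}}]\label{lem:model}
Let $H\geq1$, and let $A$ be a set of $k\geq2$ elements of a torsion-free
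abelian group.  There is a set $A^*\subseteq[0,(k-1)H^{k-2}]$ with
$|hA^*|=|hA|$ for $1\leq h\leq H$.
\end{lemma}

The next count follows \cite[Lemma~8]{FKZ}.

\begin{lemma}[Profiles of small sets]\label{lem:count}
The nonempty sets $A\subset\Z$ with $|A|\leq k$ have at most $k(2H+1)^{k^2}$
distinct sequences $(|hA|)_{1\leq h\leq H}$.
\end{lemma}

\begin{proof}
List $A$ as a vector $a\in\Z^n$, where $n\leq k$.  Let $V$ be the real span of
the vectors $z\in[-H,H]^n$ with $z\cdot a=0$.  If $u,v\in\N^n$ and
$|u|=|v|\leq H$, then $u\cdot a=v\cdot a$ if and only if $u-v\in V$.  Thus $n$
and $V$ determine the sequence.  Finally, $V$ is spanned by $n$ vectors from
$[-H,H]^n$.
\end{proof}

\section{Prescribed length sets}

\begin{definition}
A \emph{system in $n$ variables} is an equation $My=b$, with an integer matrix
$M$ and an integer vector $b$, whose set of solutions $y\in\N^n$ is finite and
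nonempty.  Its \emph{length set} is the set of values of $|y|$ on these
solutions.
\end{definition}

Every system satisfies
\begin{equation}\label{eq:pointed}
 y\in\N^n,\ My=0\quad\Longrightarrow\quad y=0,
\end{equation}
since otherwise we could add multiples of $y$ to a solution.

\begin{proposition}[Economical length sets]\label{prop:lengths}
For $L\geq1$, every nonempty $S\subseteq[L,2L-1]$ is the length set of a system
in $O(\sqrt{L/\log(2L)})$ variables.
\end{proposition}

\begin{proof}
For bounded $L$, take variables $u_l$ $(l\in S)$ and $g$, with the equations
$\sum u_l=1$ and $g=\sum(l-1)u_l$.  Now let $L$ be large, and put
\[
 w=\lfloor\tfrac14\log_2L\rfloor,\qquad
 n=\bigl\lceil\sqrt{L/w}\,\bigr\rceil .
\]
For $0\leq i,j<n$ and $0\leq k<w$, write $l(i,j,k)=L+(in+j)w+k$.  These integers
are distinct and cover $[L,2L-1]$.  Encode $S$ in the table
\[
 T_{ij}=\sum_{k=0}^{w-1}2^k\,\one_S\bigl(l(i,j,k)\bigr)\in[0,2^w-1].
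\]

The variables are $u_i,v_j,p_j,q_j$ for $0\leq i,j<n$, a variable $g$, and a
variable $e_{z,k}$ for each $z\in[0,2^w-1]$ and each $k$ such that $2^k$ occurs
in the binary expansion of $z$.  Their number is at most
$4n+1+w2^w\ll\sqrt{L/\log L}$.  Abbreviate
$\delta_j=\sum_iT_{ij}u_i-\sum_{z,k}z\,e_{z,k}$, and impose
\begin{gather}
 \sum_iu_i=\sum_jv_j=\sum_{z,k}e_{z,k}=1,\label{eq:select}\\
 p_j=2^w(1-v_j)+\delta_j,\qquad q_j=2^w(1-v_j)-\delta_j
 \qquad(0\leq j<n),\label{eq:lookup}\\
 g=L-3-2^{w+1}(n-1)+\sum_i inw\,u_i+\sum_j jw\,v_j+\sum_{z,k}k\,e_{z,k}.
 \label{eq:pad}
\end{gather}

Equation~\eqref{eq:select} selects one index $i$, one index $j$ and one pair
$(z,k)$.  The other variables are then determined, and we must check when they
are nonnegative.  We always have $g\geq0$, since $2^wn\ll L^{3/4}$.  For
$j'\ne j$ we have $p_{j'},q_{j'}\geq0$, since $|\delta_{j'}|<2^w$.  Finally,
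$p_j,q_j\geq0$ holds exactly when $z=T_{ij}$.

The solutions therefore correspond to the triples $(i,j,k)$ with
$l(i,j,k)\in S$.  By \eqref{eq:lookup} and \eqref{eq:pad}, the length of such a
solution is $3+2^{w+1}(n-1)+g=l(i,j,k)$.
\end{proof}

\section{From length sets to sumset differences}

Fix $H\geq2$ and $m\in\{-1,0,1\}^H$, and put
\[
 S^\pm=\{l\in[1,H-1]:m_{l+1}=\pm1\}.
\]
Intersect $S^\pm$ with the intervals $[L,2L-1]$, where $L$ runs through the
powers of two.  Denote the nonempty pieces by
$S_\alpha\subseteq[L_\alpha,2L_\alpha-1]$ for $\alpha\in J^\pm$, with $J^+$ and
$J^-$ disjoint.  For each $\alpha$, Proposition~\ref{prop:lengths} gives a
system $M_\alpha y=b_\alpha$ with length set $S_\alpha$.  Its columns
$M_{\alpha,i}$ and its right side $b_\alpha$ lie in a lattice $\Lambda_\alpha$.

Let $\Lambda$ be the direct sum of all the $\Lambda_\alpha$ and the free abelian
group on new symbols $d,d'$ and $x_\alpha,x'_\alpha$.  Give these symbols degree
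one, and give each $\Lambda_\alpha$ degree zero.  Define
\begin{gather*}
 c_{\alpha,i}=M_{\alpha,i}-x_\alpha+2x'_\alpha,\qquad
 t_\alpha=-b_\alpha+2L_\alpha(x_\alpha-x'_\alpha),\\
 X=\{x_\alpha,x'_\alpha\}_\alpha,\qquad
 C=X\cup\{d,d'\}\cup\{c_{\alpha,i}\}_{\alpha,i},\\
 K=\{d-d',\,d'-d\}\cup\{c_{\alpha,i}-d\}_{\alpha,i}.
\end{gather*}
The elements of $C$ have degree one, while $t_\alpha$ and the elements of $K$
have degree zero.  We have $|X|\ll\log H$ and
\begin{equation}\label{eq:sizes}
 |C|+|K|\ll\sum_{1\leq2^s\leq H}\sqrt{\frac{2^s}{s+1}}\ll\sqrt{H/\log H}.
\end{equation}

Let $Q$ and $Q_X$ be the monoids generated by $C$ and by $X$.  The degree-$j$
part of $Q$ is $jC$.  For $l\in S_\alpha$, put
\[
 \omega_l=(2L_\alpha-l)x_\alpha+2(l-L_\alpha)x'_\alpha\in Q_X.
\]
This element has degree $l$.  No $\omega_l$ is coordinatewise below another.
Indeed, within one piece the first coefficient decreases with $l$ and the second
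increases, while different pieces use disjoint symbols.

\begin{lemma}[Detecting lengths]\label{lem:detect}
We have $Q\setminus(K+Q)=Q_X$.  For every $\alpha$ and every $x\in X$,
\begin{align*}
 Q_X\cap(t_\alpha+Q)&=\textstyle\bigcup_{l\in S_\alpha}(\omega_l+Q_X),\\
 Q_X\cap(t_\alpha+x-d+Q)&=\textstyle\bigcup_{l\in S_\alpha}(\omega_l+x+Q_X),\\
 Q_X\cap(x-d+Q)&=x+Q_X.
\end{align*}
\end{lemma}

\begin{proof}
Every element of $C\setminus X$ lies in $K+\{d,d'\}$, so
$Q\setminus Q_X\subseteq K+Q$.  Conversely, an element of $\pm(d-d')+Q$ has a
positive coefficient of $d$ or of $d'$.  An element of $c_{\alpha,i}-d+Q$ has a
nonzero component in $\Lambda_\alpha$, by \eqref{eq:pointed}.  Hence $K+Q$ does
not meet $Q_X$.

Write a general element of $Q$ as
\[
 q=\sum_{\beta,i}y_{\beta,i}c_{\beta,i}+ad+a'd'+\xi,
 \qquad y_{\beta,i},a,a'\in\N,\quad\xi\in Q_X.
\]
By \eqref{eq:pointed}, the condition $t_\alpha+q\in Q_X$ forces $y_\beta=0$ for
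$\beta\ne\alpha$.  It also forces $a=a'=0$ and $M_\alpha y_\alpha=b_\alpha$.
Under these conditions, $t_\alpha+q=\omega_l+\xi$ with $l=|y_\alpha|$.  This
proves the first displayed identity.  The second follows in the same way with
$a=1$, and the third with $a=1$ and every $y_\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cardinality}]
For a finite set $T\subset\Lambda$ of elements of degree zero, put
\[
 N_T(j)=\bigl|(K\cup T\cup\{0\})+jC\bigr|-\bigl|(K\cup T)+jC\bigr|.
\]
By Lemma~\ref{lem:detect}, this counts the elements of degree $j$ in
$Q_X\setminus(T+Q)$.  In particular, $N_{X-d}(j)=\one_{j=0}$.

Let $T^\pm=\{t_\alpha:\alpha\in J^\pm\}$, let $V^\pm=T^\pm+X-d$, and let
$I^\pm=\bigcup_{l\in S^\pm}(\omega_l+Q_X)$.  By the same lemma,
$N_{V^\pm}(j)-N_{T^\pm}(j)$ counts the elements of degree $j$ in
$I^\pm\setminus(I^\pm+X)$.  This set consists of the minimal elements of
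$I^\pm$, which are exactly the $\omega_l$ with $l\in S^\pm$.  Therefore, for
$0\leq j<H$,
\[
 m_{j+1}=m_1N_{X-d}(j)+N_{V^+}(j)-N_{T^+}(j)-N_{V^-}(j)+N_{T^-}(j).
\]

The right side is a signed sum of ten terms $|P+jC|$, each with
$|P|\leq|K|+O(\log^2H)$.  Lemma~\ref{lem:layers} and \eqref{eq:sizes} give
subsets $A,B$ of a lattice, of cardinality $O(\sqrt{H/\log H})$, with
$|hA|-|hB|=m_h$ for $1\leq h\leq H$.  Lemma~\ref{lem:model} replaces them by
sets of integers in the stated interval.

For the lower bound, a pair of profiles determines the sign pattern.  With
$k=\kappa(H)$, Lemma~\ref{lem:count} gives $2^H\leq k^2(2H+1)^{2k^2}$.  Hence
$k\gg\sqrt{H/\log H}$.
\end{proof}

\part{Late profiles and the diameter law}\label{part:diameter}

\section{Small generating subsets and late profiles}

Throughout this section, $H$ is sufficiently large and $H\leq N\leq H^2$.  Put
\[
 t=\lfloor H/30\rfloor,\qquad\tau=\lfloor t/20\rfloor.
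\]
We use two classical results.

\begin{lemma}[Shepherdson \cite{Shepherdson}]\label{lem:zero-sum}
If a set $Z\subset\Z$ meets $r\geq1$ residue classes modulo $a$, then $jZ$
contains a multiple of $a$ for some $1\leq j\leq\lceil a/r\rceil$.
\end{lemma}

\begin{lemma}[Erd\H os--Graham {\cite[Theorem~1]{EG}}]\label{lem:frobenius}
If $k$ distinct integers in $[1,n]$ have greatest common divisor one, then the
monoid they generate contains every integer at least $2n^2/k$.
\end{lemma}

\subsection{Reduced representations}

Let $Y\subseteq[0,H^2]$.  We record a sum of elements of $Y$ by its vector of
multiplicities $u\in\N^Y$.  Fix a total order on $\N^Y$ that is compatible with
addition, for example a lexicographic order.  Call $u$ \emph{reduced} if it is
least among the vectors with the same number of summands and the same sum.

If $u$ is reduced and $v\leq u$ coordinatewise, then $v$ is reduced.  Otherwise,
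replacing $v$ inside $u$ would give an earlier vector.

\begin{lemma}[A frequent summand]\label{lem:heavy}
If $u$ is reduced and $H/1000\leq|u|\leq2H$, then some coordinate of $u$ is at
least $|u|/5$.
\end{lemma}

\begin{proof}
The vectors $v\leq u$ are reduced, so each is determined by $|v|$ and its sum.
Hence
\[
 \prod_{c\in Y}(u_c+1)\leq(2H+1)(2H^3+1)\leq9H^4.
\]
Suppose that every $u_c$ is less than $\mu=|u|/5$.  Concavity of the logarithm
gives $u_c+1\geq(\mu+1)^{u_c/\mu}$.  The product is then at least
$(\mu+1)^5\geq(H/5000)^5$, which is impossible for large $H$.
\end{proof}

\begin{lemma}[Thinning]\label{lem:thinning}
Let $A,A_0\subseteq[0,H^2]$, with $0\in A_0$ and $a=\max A_0>0$.  There is a set
$A'\subseteq A$ with $A'+(5\tau)A_0=A+(5\tau)A_0$ and
\[
 |A'|\leq\frac{2\,|A+\sigma A_0|}{\sigma+1}\qquad(1\leq\sigma\leq\tau).
\]
\end{lemma}

\begin{proof}
Choose $A'$ minimal subject to the first condition.  For each $b\in A'$, there
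is $v\in(5\tau)A_0$ such that $b+v\notin(A'\setminus\{b\})+(5\tau)A_0$.  By
Lemma~\ref{lem:heavy}, some $c_b\in A_0$ occurs at least $\tau$ times in the
reduced representation of $v$.  Consequently
\begin{equation}\label{eq:private}
 b+jc_b\notin b'+jA_0\qquad(b'\in A'\setminus\{b\},\ 0\leq j\leq\tau).
\end{equation}

For the elements with $c_b\ne0$, the progressions
$\{b+jc_b:0\leq j\leq\sigma\}$ are pairwise disjoint.  Indeed, an equality
$b+jc_b=b'+j'c_{b'}$ with $b\ne b'$ and $j'\leq j$ contradicts
\eqref{eq:private}, because $0\in A_0$.

For the elements with $c_b=0$, the progressions $\{b+ja:0\leq j\leq\sigma\}$ are
pairwise disjoint.  Here $b+ja=b'+j'a$ with $j\leq j'$ gives
$b\in b'+\tau A_0$, which again contradicts \eqref{eq:private}.

All these progressions have $\sigma+1$ elements and lie in $A+\sigma A_0$.
\end{proof}

\subsection{Compression of one half of a sumset}

Write $\langle A\rangle$ for the monoid generated by $A$.

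\begin{proposition}[Small generating subset]\label{prop:compress}
Let $\min A=0$ and $0<n=\max A\leq N$.  At least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a set $A^*\subseteq A$ with $|A^*|\ll N/H$ such that $hA^*$ and
$hA$ contain the same integers $x\leq hn/2$, for every $H/2\leq h\leq H$.
\item The sets $\langle A\rangle$ and $hA$ contain the same integers
$x\leq hn/2$, for every $H/2\leq h\leq H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $c\in A$ \emph{small} if $c\leq3n/4$.  Call a small element $c$
\emph{slow} if the integer $tc$ does not lie in $(t-1)A$.  A slow element is
nonzero.

Let $H/2\leq h\leq H+1$.  In a representation of $x\leq hn/2$ by $h$ elements of
$A$, at least $h/3$ summands are small.  Applying Lemma~\ref{lem:heavy} to these
summands gives the following statement.
\begin{itemize}
\item[$(*)$] If such a representation is reduced, then some small element occurs
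in it at least $t$ times.
\end{itemize}

\emph{Step 1: no slow element.}
Suppose that no element is slow and that (ii) fails.  Then, for some
$H/2\leq h\leq H$, there is $x\leq hn/2$ in $\langle A\rangle\setminus hA$.
Take a shortest representation of $x$, and let $x'$ be the sum of $h+1$ of its
summands.  Then $x'\leq x$ and $x'\in(h+1)A\setminus hA$.

By $(*)$, the reduced representation of $x'$ with $h+1$ summands contains $t$
copies of a small element.  This element is not slow, so these copies can be
replaced by $t-1$ summands.  Thus $x'\in hA$, a contradiction.

We may therefore let $a$ be the largest slow element.  We shall prove (i).  Put
\[
 A_0=A\cap[0,a],\qquad\sigma=\min(\tau,\lfloor n/a\rfloor),\qquad
 Z=A+\sigma A_0\subseteq[0,2n].
\]

\emph{Step 2: a size estimate.}
We claim that
\begin{equation}\label{eq:sparse}
 |A_0|\ll N/H\qquad\text{and}\qquad|Z|/(\sigma+1)\ll N/H.
\end{equation}
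If $n/a\geq\tau$, this follows from $|A_0|\leq a+1$, $|Z|\leq2n+1$ and
$\sigma=\tau$.

Otherwise $\sigma=\lfloor n/a\rfloor$.  Let $r$ be the number of residue classes
modulo $a$ that meet $Z$.  Each element of the translate $Z+8n$ lies in
$[8n,10n]$ and is a sum of $\sigma+9$ elements of $A$.  Moreover,
\[
 (\sigma+9)a\leq n+27n/4<8n.
\]
By Lemma~\ref{lem:zero-sum}, some sum of $j$ elements of $Z+8n$, with
$1\leq j\leq a/r+1$, is a multiple $qa$ of $a$.  Then
$q\geq8jn/a>j(\sigma+9)$, so $qa\in(q-1)A$.  If $q\leq t$, adding $t-q$ copies
of $a$ would show that $a$ is not slow.  Hence
\[
 t<q\leq\frac{10jn}a\leq\frac{10n}r+10\tau\leq\frac{10n}r+\frac t2,
\]
and so $r<20n/t$.

Each residue class meets $[0,2n]$ in at most $3(\sigma+1)$ points, so
$|Z|\leq3r(\sigma+1)$.  Also $A_0\subseteq Z\cap[0,a]$, so $|A_0|\leq r+1$.
This proves \eqref{eq:sparse}.

\emph{Step 3: the generating subset.}
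Take $A'$ from Lemma~\ref{lem:thinning} and put $A^*=A_0\cup A'$.  By
\eqref{eq:sparse}, $|A^*|\ll N/H$.  Order representations first by the number of
summands greater than $a$, then by the number of summands outside $A^*$, and
then lexicographically.  This order is compatible with addition.

Let $H/2\leq h\leq H$, and take the reduced representation of some $x\in hA$
with $x\leq hn/2$.  By $(*)$, it contains $t$ copies of a small element $c$.  If
$c>a$, then $c$ is not slow, and these copies can be replaced by $t-1$ elements
of $A$ and one zero.  That would lower the number of summands greater than $a$.
Hence $c\in A_0$.

Suppose that some summand $b$ lies outside $A^*$, so that $b>a$.  Since
$5\tau\leq t$, we can replace $b$ and $5\tau$ copies of $c$ by one element of
$A'$ and $5\tau$ elements of $A_0$.  The number of summands greater than $a$
does not increase, and the number outside $A^*$ decreases.  This contradiction
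shows that $x\in hA^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:late}]
All singletons have the same profile.  For any other set, translating and
dividing by a common factor lets us assume that $\min A=0$, $\gcd A=1$ and
$0<n=\max A\leq N$.  Put $\tilde A=\{n-a:a\in A\}$, which satisfies the same
conditions.  Then
\[
 |hA|=\#\{x\in hA:x\leq hn/2\}+\#\{x\in h\tilde A:x<hn/2\}.
\]
We count the possibilities for the first term as a function on
$H/2\leq h\leq H$.  The second term is treated in the same way.

In case (i) of Proposition~\ref{prop:compress}, the function is determined by
$n$ and $A^*$.  This leaves $(N+2)^{O(N/H)}$ possibilities.  The same holds if
$|A|\leq8N/H+1$, since we may then take $A^*=A$.

In the remaining case, (ii) holds and $|A|-1>8n/H$.  By
Lemma~\ref{lem:frobenius}, every element of $\N\setminus\langle A\rangle$ is
less than $Hn/4\leq hn/2$.  The function is then determined by $n$ and by the
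number of these elements, which is at most $HN$.  Since $N\leq H^2$, the theorem
follows.
\end{proof}

\section{A column construction}

Let $H$ be sufficiently large, and let $m\in\{-1,0,1\}^H$.  Put $m_h=0$ for
$h>H$.  We construct sets in $[0,O(H^2/\log H)]$ whose difference of profiles is
$m$.

\subsection{A modular clock}

The first lemma supplies many residues whose word length has one exact value.

\begin{lemma}[Concentrated word length]\label{lem:clock}
For every $L\geq1$ there are a prime $q\leq2^{10L+1}$ and a nonempty set
$E\subseteq[1,q-1]$ with the following property.  Let $\ell(i)$ be the least
$j\geq0$ such that $jE$ contains an integer congruent to $i$ modulo $q$.  Then
$\ell(i)=L$ for at least $q/5$ residues $i$.
\end{lemma}

\begin{proof}
There are $M=\binom{10L}L$ vectors $u\in\N^{9L}$ with $|u|\leq L$.  Exactly
$M/10$ of them have $|u|<L$.  Take a prime $q$ with $M\leq q\leq2M$, and choose
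$e\in(\Z/q\Z)^{9L}$ uniformly at random.

Since $q>L$, two distinct vectors give the same value of $u\cdot e$ with
probability $1/q$.  For some $e$, the number of such unordered pairs is
therefore at most $M/2$.  Then $u\cdot e$ takes at least $M/2$ values, and at
least $2M/5\geq q/5$ of these require $|u|=L$.  Let $E$ consist of the least
positive representatives of the nonzero coordinates of $e$.
\end{proof}

\subsection{The two sets}

Put
\begin{gather*}
 L=\lfloor\tfrac1{30}\log_2H\rfloor,\qquad T=20L,\qquad W=\lceil H/L\rceil,\\
 n=36W,\qquad R=2W+2,\qquad D=(L-1)R+7W+1,
\end{gather*}
and take $q,E,\ell$ from Lemma~\ref{lem:clock}.  Since $2^Lq\leq2H^{11/30}$, we
have, for large $H$,
\begin{equation}\label{eq:parameters}
 2^L(T+1)q\leq W,\qquad10W+T\leq D\leq TW/8.
\end{equation}

\emph{Words.}
For $1\leq\rho\leq R$ and $0\leq v<L$, put $h_{\rho,v}=(L-1-v)R+\rho$.  These
integers enumerate $[1,LR]$, which contains $[1,H]$.  For each $\rho$, define
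two binary words $\eps^{\rho,+},\eps^{\rho,-}\in\{0,1\}^{[0,L-1]}$ by
\[
 \eps^{\rho,\pm}_v=1\quad\Longleftrightarrow\quad m_{h_{\rho,v}}=\pm1.
\]

\emph{Indices.}
Divide $[0,n-1]$ into three \emph{zones} of length $12W$, labelled $2,1,0$ from
left to right.  Assign $(\rho,+)$ and $(\rho,-)$ to zone $g$ when
$gW<\rho\leq(g+1)W$.  Each zone receives at most $2W$ such pairs.

If $\mu$ pairs assigned to a zone have the word $\eps$, reserve in that zone a
\emph{segment} of length $(T+\lceil5\mu/q\rceil)q$, and mark its indices with
$\eps$.  By \eqref{eq:parameters}, the segments of a zone have total length at
most $11W$.  Place them consecutively from the left end of the zone, and mark
all other indices with the zero word.

By Lemma~\ref{lem:clock}, we can give the pairs $(\rho,\pm)$ distinct indices
$i_\rho^\pm$ such that
\begin{itemize}
\item $\ell(i_\rho^\pm)=L$, and
\item $i_\rho^\pm$ lies in the segment reserved for $(\rho,\pm)$, beyond its
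first $Tq$ indices.
\end{itemize}
The indices $i_\rho^\pm+1$ are called \emph{active}.  Each lies in the same zone
as $i_\rho^\pm$ and belongs to $[Tq,n-Tq]$.

\emph{Losses.}
For an index $i$ marked with the word $\eps$, put
\[
 v(i)=(L-\ell(i))^+,\qquad c(i)=4W-2v(i)-\eps_{v(i)},
\]
with the convention $\eps_L=0$.  Define functions $f_A,f_B$ on the active
indices by
\begin{align*}
 f_A(i_\rho^++1)=f_B(i_\rho^-+1)&=3W+\rho+1,\\
 f_A(i_\rho^-+1)=f_B(i_\rho^++1)&=3W+\rho.
\end{align*}
At every other index of zone $g$, let both functions equal $(3+g)W+1$.  The
functions $c,f_A,f_B$ take values in $[3W,6W-1]$.  On zone $g$, each
$f\in\{f_A,f_B\}$ takes values in $[(3+g)W+1,(4+g)W+1]$.  The order of the zones
therefore gives
\begin{equation}\label{eq:almost-monotone}
 f(i)\leq f(i')+W\qquad(0\leq i'<i<n).
\end{equation}

\emph{Items.}
An \emph{item} is one of the following triples $(s,d,u)$.  We call its entries
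the size, the depth and the height.
\[
 \begin{array}{l|l|l}
 \text{null item}&(0,\,0,\,0)&\\
 \text{shift item}&(n,\,W,\,W)&\\
 \text{clock items}&(n+e,\,0,\,W)&e\in E\\
 \text{data items}&(7n+i,\,7W-f(i),\,7W-c(i))&0\leq i<n
 \end{array}
\]
The \emph{interval} of an item is $[Ds-d,\,Ds+u+1]$.  Let $A$ be the union of
these intervals for $f=f_A$, and let $B$ be their union for $f=f_B$.  Both sets
lie in $[0,8nD]$, and
\[
 8nD\ll LW^2\ll H^2/\log H.
\]

Suppose that $s$ is the total size of some $h$ items, with repetition allowed.
Among all such collections, let $d_h(s)$ be the largest total depth and
$u_h(s)$ the largest total height.  The sum of the intervals in each collection
is an interval containing $Ds$.  Hence $hA$, and likewise $hB$, is the union of
the \emph{columns}
\[
 [Ds-d_h(s),\,Ds+u_h(s)+h].
\]
The sizes $s$ that occur, and the values $u_h(s)$, are the same for $A$ and $B$.
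Inspection of the items shows that
\begin{equation}\label{eq:cone}
 0\leq d_h(s)\leq sW/n,\qquad sW/(8n)\leq u_h(s)\leq sW/n.
\end{equation}

\subsection{The ends of the columns}

\begin{lemma}[Depths and heights]\label{lem:ends}
Let $h>T$, and let $s=tn+i$ with $7\leq t\leq T$ and $0\leq i<n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Both $d_h(s)$ and $u_h(s)$ are at least $sW/n-7W$.
\item If $i\geq Tq$, then $d_h(s)=tW-f(i)$.  If $i$ is not active, then $d_h(s)$
is the same for $A$ and $B$.
\item Let $i=i_\rho^\pm$ and $v=t-7$.  If $v<L$, then
$u_h(s)=(t-4)W+2v+\eps_v^{\rho,\pm}$.  If $v\geq L$, then
$u_h(s)\geq(t-4)W+2(L-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A collection of total size $s$ has at most $t$ non-null items.  Since $h>T$, the
number of items imposes no restriction.  Suppose that the collection has data
items with indices $i_1,\ldots,i_k$ and clock items with parameters
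$e_1,\ldots,e_j$.  Put $e=e_1+\cdots+e_j$, so that $e<Tq$.  Then
\[
 i_1+\cdots+i_k+e=i+\gamma n
\]
for some $\gamma\geq0$, and there are $t-7k-j-\gamma$ shift items.  The total
depth and the total height are
\begin{equation}\label{eq:totals}
 (t-j-\gamma)W-\sum_{r=1}^kf(i_r)
 \qquad\text{and}\qquad
 (t-\gamma)W-\sum_{r=1}^kc(i_r).
\end{equation}

The data item with index $i$, together with $t-7$ shift items, has depth
$tW-f(i)$ and height $tW-c(i)$.  This proves (i).  Since $f$ and $c$ take values
in $[3W,6W-1]$, it also shows that no collection with $k\geq2$ attains either
maximum.

Suppose that $i\geq Tq$.  Then $k=0$ is impossible, and $k=1$ forces $\gamma=0$
and $i_1=i-e$.  By \eqref{eq:almost-monotone} and \eqref{eq:totals}, the choice
$j=0$ maximizes the depth, so $d_h(s)=tW-f(i)$.  If instead $i<Tq$ and $k=1$,
then $i_1<Tq$ or $i_1>n-Tq$, so $i_1$ is not active.  This proves (ii).

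For (iii), the preceding paragraph gives
\[
 u_h(s)=tW-\min\{c(i-e):e\in jE,\ 0\leq j\leq v\}.
\]
Every index $i-e$ here lies in the segment of $i$, so it is marked with
$\eps=\eps^{\rho,\pm}$.  Since $\ell(i)=L$, we have $\ell(i-e)\geq L-j$, and
hence $v(i-e)\leq v$.  If $v<L$, equality is attained by taking $v$ terms from a
shortest representation of $i$ modulo $q$.  The function $v\mapsto2v+\eps_v$ is
strictly increasing, so the minimum is $4W-2v-\eps_v$.  If $v\geq L$, take
$L-1$ such terms.
\end{proof}

\begin{lemma}[Large orders]\label{lem:large}
For every $h>T$, we have $|hA|-|hB|=m_h$.
\end{lemma}

\begin{proof}
We have $D-W/n\geq7W$.  Thus \eqref{eq:cone} and Lemma~\ref{lem:ends}(i) give
the following ordering property for $7n\leq s\leq Tn$.  Every column of smaller
size ends no later than column $s$, and every column of larger size begins no
earlier than column $s$.

The columns with $s\leq7n$ are the same for $A$ and $B$.  By the ordering
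property, $hA$ and $hB$ agree below $7nD$.

They also agree from $TnD$ onward.  Indeed, $k$ data items and at most $h-k$
shift items give every size in $[7kn,\,7kn+hn-k]$, for $1\leq k\leq h$.  These
intervals cover $[7n,\,h(8n-1)]$.  For $s\geq Tn$, we have $u_h(s)\geq D$ by
\eqref{eq:parameters} and \eqref{eq:cone}.  Hence both sumsets contain every
integer from $TnD$ to their common maximum.

It remains to consider the intervals $[Ds,\,D(s+1)-1]$ with $7n\leq s<Tn$.  By
the ordering property, the sumset misses exactly $G(s)^+$ integers in this
interval, where
\[
 G(s)=D-1-h-u_h(s)-d_h(s+1).
\]
By Lemma~\ref{lem:ends}(ii), $G(s)$ is the same for $A$ and $B$ unless
$s=(7+v)n+i_\rho^\pm$ for some $v\geq0$.  In that case, write
$f(i_\rho^\pm+1)=3W+\rho+\eta$ with $\eta\in\{0,1\}$.

If $v\geq L$, Lemma~\ref{lem:ends} gives
\[
 G(s)\leq2W(L-1-v)+\rho+\eta-h\leq3-h<0,
\]
so neither sumset misses a point.  If $v<L$, it gives
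\[
 G(s)=h_{\rho,v}-\eps_v^{\rho,\pm}+\eta-h.
\]
Changing $\eta$ from $0$ to $1$ then increases $G(s)^+$ by one if
$h\leq h_{\rho,v}-\eps_v^{\rho,\pm}$, and leaves it unchanged otherwise.  At
$i_\rho^+$, the set $A$ has $\eta=1$ and $B$ has $\eta=0$.  At $i_\rho^-$ the
roles are reversed.  Therefore
\begin{align*}
 |hA|-|hB|
 &=\sum_{\rho=1}^R\sum_{v=0}^{L-1}
 \Bigl(\one_{h\leq h_{\rho,v}-\eps_v^{\rho,-}}
      -\one_{h\leq h_{\rho,v}-\eps_v^{\rho,+}}\Bigr)\\
 &=\sum_{\rho=1}^R\sum_{v=0}^{L-1}
 \bigl(\eps_v^{\rho,+}-\eps_v^{\rho,-}\bigr)\one_{h=h_{\rho,v}}=m_h.
 \qedhere
\end{align*}
\end{proof}

\subsection{Correction of the small orders}

\begin{lemma}[Short holes]\label{lem:small}
There are $A'\subseteq A$ and $B'\subseteq B$ with $|hA'|-|hB'|=m_h$ for every
$h\geq1$.
\end{lemma}

\begin{proof}
Put $r_h=|hA|-|hB|-m_h$.  This vanishes for $h>T$ by Lemma~\ref{lem:large}.
Each sumset has at most $8nh$ columns.  Since $|f_A-f_B|\leq1$, corresponding
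columns differ in at most $h$ points.  Hence $|r_h|\ll WT^2$ for all $h$.  With
$\theta_\lambda=r_\lambda-2r_{\lambda+1}+r_{\lambda+2}$, summing twice gives
\begin{equation}\label{eq:ramps}
 r_h=\sum_{\lambda=1}^T\theta_\lambda(\lambda-h+1)^+\qquad(h\geq1).
\end{equation}

For each $\lambda$, delete $\theta_\lambda$ runs of $\lambda$ consecutive
integers from $A$ if $\theta_\lambda>0$.  Delete $-\theta_\lambda$ such runs
from $B$ if $\theta_\lambda<0$.  Keep the runs separated by retained points, and
place them in the intervals
\[
 D(7n+i)+[T+1,\,W-T]\qquad(Tq\leq i<n).
\]
There is room for $\gg W^2/T$ runs, and only $O(WT^3)$ are needed.  Call the
resulting sets $A'$ and $B'$.

Every non-null interval retains its first and its last $T+1$ points, and its
holes have length at most $T$.  Let $I$ and $J$ be two such intervals after
deletion.  Adding the first $T+1$ points of $I$ to $J$ covers
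$[\min I+\min J,\,\min I+\max J]$.  Adding the last $T+1$ points of $J$ to $I$
covers $[\min I+\max J,\,\max I+\max J]$.  Thus $I+J$ is unchanged by the
deletion.  By induction, so is the sum for every collection with at least two
non-null items.

In a collection with one non-null item, the null items contribute $[0,h-1]$.  A
hole of length $\lambda$ therefore shrinks to length $(\lambda-h+1)^+$.  This is
zero for $h>T$.

For $h\leq T$, no other collection covers what remains of the hole.  Indeed, for
$Tq\leq i<n$, the size $s=7n+i$ arises only from the single data item with index
$i$.  By \eqref{eq:parameters} and \eqref{eq:cone}, columns of smaller size end
before $Ds$, and columns of larger size begin after $Ds+W$.

The deletion thus lowers $|hA|-|hB|$ by the right side of \eqref{eq:ramps}, as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
It suffices to consider large $H$, since a shorter pattern can be padded with
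zeros.  Lemma~\ref{lem:small} proves the second assertion and the upper bound.
In particular, $N=\max(\nu(H),H)$ is at most $H^2$.

There are at least $2^{H/2}$ patterns of nonzero signs on $H/2\leq h\leq H$.
Each is determined by a pair of the sequences counted in
Theorem~\ref{thm:late}.  Hence $H\ll(N/H)\log H$, that is, $N\gg H^2/\log H$.
For large $H$ this forces $N>H$, so $N=\nu(H)$.
\end{proof}

\section{Consequences and two questions}

Theorem~\ref{thm:cardinality} shows that the count in Lemma~\ref{lem:count} has
the correct order in the exponent.

\begin{corollary}[Number of profiles]
Let $k$ be large, and let $k^2\log k\leq H\leq k^3$.  The sets $A\subset\Z$ with
$|A|\leq k$ have $\exp(\Theta(k^2\log k))$ distinct sequences
$(|hA|)_{1\leq h\leq H}$.
\end{corollary}

\begin{proof}
The upper bound is Lemma~\ref{lem:count}.  For a small absolute constant $c>0$,
Theorem~\ref{thm:cardinality} gives $\kappa(H')\leq k$ with
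$H'=\lfloor ck^2\log k\rfloor\leq H$.  So there are at least $3^{H'}$ pairs of
sequences.
\end{proof}

The profile of $A$ is the Hilbert function of the projective monomial curve with
exponent set $A$; see \cite{Elias}.  Theorem~\ref{thm:cardinality} therefore
also determines, up to a constant factor, the dimension of the projective space
needed to prescribe the first $H$ comparisons between the Hilbert functions of
two monomial curves.  Theorem~\ref{thm:diameter} does the same for their degree.

Our arguments do not determine the leading constants.

\begin{question}
Do $\kappa(H)/\sqrt{H/\log H}$ and $\nu(H)/(H^2/\log H)$ converge as
$H\to\infty$?
\end{question}

The two optima cannot be attained together.  If every pattern is realized by
subsets of $[0,N]$ with at most $k$ elements, then $(N+2)^{2k}\geq2^H$, so
$k\log N\gg H$.  In particular, the interval in Theorem~\ref{thm:cardinality} is
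optimal for sets of that cardinality, up to the constant in the exponent.

\begin{question}
For $\kappa(H)\leq k\leq H$, what is the least $N$ such that every pattern of
length $H$ is realized by subsets of $[0,N]$ with at most $k$ elements?
\end{question}

\end{document}
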